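\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Tr}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The number of points in sampling discretization of $L_q$ norms, $q>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many function values are needed to discretize the $L_q$ norm,
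$2<q<\infty$, on an $N$-dimensional subspace satisfying the Nikol'skii
inequality $\|f\|_\infty\le BN^{1/q}\|f\|_q$. It is known that
$O(B^qN\log N)$ random points suffice, and that for $q=2$ the solution of the
Kadison--Singer problem removes the logarithm. We prove that for every $q>2$
the logarithm cannot be removed: there are subspaces on which every choice of
points and weights requires $B^qN(\log N)^{1-o(1)}$ points. For the
trigonometric polynomials with frequencies in the hyperbolic cross
$Q_n\subset\Z^d$ we prove that it can be removed. This gives the exact order
$2^nn^{(d-1)(q-1)}$ of the number of points in the Marcinkiewicz theorem for
these polynomials.
\end{abstract}

\section{Introduction}\label{I}

Let $(\Omega,\mu)$ be a probability space and let $X_N$ be an $N$-dimensional
space of bounded measurable functions on $\Omega$. We write $\|f\|_q$ for the
norm of $L_q(\Omega,\mu)$ and $\|f\|_\infty$ for the uniform norm. Sampling
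discretization replaces the integral $\|f\|_q^q$ by a finite sum of values of
$|f|^q$, with the same points for all $f\in X_N$. The subject goes back to
Marcinkiewicz and Zygmund. Its recent history is described in the surveys
\cite{DPTT} and \cite{DKT}.

{\bf Marcinkiewicz problem.} Given $\e\in(0,1)$, find as few points
$\xi^1,\dots,\xi^m\in\Omega$ as possible such that
\be\label{I.1}
(1-\e)\|f\|_q^q\le\frac1m\sum_{\nu=1}^m|f(\xi^\nu)|^q\le(1+\e)\|f\|_q^q,
\qquad f\in X_N.
\ee
Our lower bounds hold for a weaker requirement. For $D\ge1$ let $m(X_N,q,D)$
be the least $m$ for which there are points $\xi^\nu$ and weights
$\lambda_\nu\ge0$ with
\be\label{I.2}
\|f\|_q^q\le\sum_{\nu=1}^m\lambda_\nu|f(\xi^\nu)|^q\le D\|f\|_q^q,
\qquad f\in X_N.
\ee
For instance, \eqref{I.1} with $\e=1/2$ implies $m\ge m(X_N,q,3)$.

Dai, Prymak, Shadrin, Temlyakov, and Tikhonov \cite{DPSTT} obtained
\eqref{I.1} with $\e=1/2$ and $m\le C(q)B^qN\log^2(2BN)$ when the entropy
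numbers of the $L_q$ unit ball of $X_N$ in $L_\infty$ satisfy
$\e_k\le B(N/k)^{1/q}$, $1\le k\le N$. Up to a constant factor in $B$, the
case $k=1$ of their assumption is the following much simpler condition.

{\bf Nikol'skii inequality.} For all $f\in X_N$
\be\label{NI}
\|f\|_\infty\le BN^{1/q}\|f\|_q .
\ee

The natural goal under \eqref{NI} is $m\le CB^qN$. For $q=2$, Rudelson's
theorem \cite{Ru} gives this with an extra logarithm. The logarithm was removed
in \cite{NOU} and \cite{LT} by means of the theorem of Marcus, Spielman, and
Srivastava \cite{MSS}. Several other logarithms have been removed very
recently. Reis and Rothvoss \cite{RR} proved that $O(N)$ weighted points
suffice for $q=1$. Dai and Kosov \cite{DK1} proved \eqref{I.1} with $m=O(N)$
for all $q\le2$, provided $\|f\|_\infty\le C\sqrt N\|f\|_2$ on $X_N$. For
$q>2$, Pellegrino and Teixeira \cite{PT} and Dai and Kosov \cite{DK2} removed
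the logarithm from the bound of Bourgain, Lindenstrauss, and Milman
\cite{BLM}: for every $X_N$
\be\label{I.4}
m(X_N,q,3)\le C(q)N^{q/2}.
\ee
This has the order $B^qN$ only for $B\asymp N^{1/2-1/q}$. In the rest of the
range, including the basic case of bounded $B$, the best known result under
\eqref{NI} is due to Dai, Kosov, and Murasko \cite{DKM}. It improves a theorem
of Kosov \cite{Ko}.

\begin{Theorem}[\cite{DKM}]\label{TDKM}
Let $2<q<\infty$ and let $X_N$ satisfy \eqref{NI} with $B\ge1$. Then
\eqref{I.1} holds for some $m\le C(q,\e)B^qN\log(2N)$ points.
\end{Theorem}

The points in Theorem \ref{TDKM} are independent and random. For such points
the logarithm is needed even when $X_N=\ell_q^N$, by the coupon collector
effect. The results above suggest that well chosen points, perhaps with
weights, should avoid it. Our first result shows that they do not.

\begin{Theorem}\label{T1}
Let $2<q<\infty$ and $\sigma>0$. There are positive constants $c(q)$,
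$\gamma(q)$, and $N_0(q,\sigma)$ with the following property. If
$$
N\ge N_0,\qquad 2^{1/q}\le B\le N^{1/2-1/q-\sigma},\qquad 1\le D\le\log N,
$$
then there is an $N$-dimensional space $X_N$ of real functions on a finite
probability space which satisfies \eqref{NI} and for which
$$
m(X_N,q,D)\ge\frac{c(q)}{D}\,B^qN\,\frac{\log N}{(\log\log N)^{\gamma(q)}}.
$$
\end{Theorem}

\begin{Remark}
By Theorems \ref{TDKM} and \ref{T1}, for fixed $\e$ and for this range of $B$,
the worst-case number of points under \eqref{NI} is $B^qN(\log N)^{1-o(1)}$,
with or without weights. Random points are therefore optimal up to a power of
$\log\log N$. By \eqref{I.4}, Theorem \ref{T1} is false for $\sigma=0$.
\end{Remark}

Our second result concerns the main example of \cite{DPSTT}. Let $\T^d$,
$\T=\R/2\pi\Z$, carry the normalized Lebesgue measure. For $\bs\in\Z_+^d$ put
$$
\rho(\bs):=\{\bk\in\Z^d:[2^{s_j-1}]\le|k_j|<2^{s_j},\ j=1,\dots,d\},\qquad
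Q_n:=\bigcup_{s_1+\dots+s_d\le n}\rho(\bs).
$$
Let $\Tr(Q)$ be the span of $e^{i(\bk,\bx)}$, $\bk\in Q$. Recall that
$|Q_n|\asymp2^nn^{d-1}$. The Marcinkiewicz problem for $\Tr(Q_n)$ was studied
in \cite{Bel}, \cite{VT}, and \cite{DPSTT}. For $1\le q\le2$ the last of these
papers gives $m\le C|Q_n|n^3$, and \cite{DK1} now gives $m\le C|Q_n|$. For
$q>2$ the best constant in \eqref{NI} satisfies
$B^qN\asymp2^nn^{(d-1)(q-1)}$ (see \cite[Ch.~4]{Tbook}). Hence Theorem
\ref{TDKM} gives $m\le C2^nn^{(d-1)(q-1)+1}$. We find the right order.

\begin{Theorem}\label{T2}
Let $d\ge2$, $2<q<\infty$, and $\e\in(0,1)$. For every $n\in\N$ there are
$$
m\le C(d,q,\e)\,2^nn^{(d-1)(q-1)}
$$
points of $\T^d$ for which \eqref{I.1} holds on $\Tr(Q_n)$. Conversely, for
every $D\ge1$
$$
m(\Tr(Q_n),q,D)\ge c(d,q)D^{-1}\,2^nn^{(d-1)(q-1)}.
$$
\end{Theorem}

The lower bound here is a standard consequence of known estimates, and the new
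part is the upper bound. Together with \cite{DK1}, Theorem \ref{T2} determines
the order of the number of points for $\Tr(Q_n)$ for all $1\le q<\infty$. It is
$2^nn^{(d-1)\max(1,q-1)}$.

\begin{Remark}
The proof of Theorem \ref{T1} starts from the classical fact that orthogonality
in the sense of Birkhoff and James \cite{Ja} is not symmetric in $L_q$,
$q\ne2$. Tensor powers of a two-point example give a factorization of the
set inclusion matrices through $L_q$, with a bound that does not depend on the
size of the sets. The combinatorial part of the proof is in the spirit of the
lower bounds for the VC dimension of $k$-fold unions \cite{EA}, \cite{CMK}.
\end{Remark}

\begin{Remark}
In the proof of Theorem \ref{T2} we sandwich level sets, as in \cite{Bel} and
\cite{DPSTT}. The sets come from the perceptron argument \cite{No}, and the
points are selected by the Lov\'asz local lemma applied to connected clusters,
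as in \cite{BL}. Dai and Kosov \cite{DK1}, \cite{DK2} have already combined
integer approximation with the local lemma for discretization, and Lemma
\ref{L4} below follows that scheme. Used directly, it loses a factor $\log n$.
The additional step is Lemma \ref{L5}(ii), which removes this factor by using
the Poisson tail on very small level sets.
\end{Remark}

Theorem \ref{T1} is proved in Section \ref{Low} and Theorem \ref{T2} in Section
\ref{HC}. In Section \ref{D} we show that the partition theorem of \cite{MSS}
fails in $\ell_q$, $q\neq2$, and state what remains open. Logarithms without a
base are natural, and $|a|_p$ denotes the $\ell_p$ norm of a finite sequence.

\section{Lower bound for discretization in $L_q$}\label{Low}

We first construct a system of sets that cannot be hit by half of its points.
Then we realize the characteristic functions of these sets, up to small errors,
in a subspace satisfying \eqref{NI}.

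{\bf Factorization of inclusion.} The following lemma is the step that has no
counterpart for $q=2$. As usual, $q':=q/(q-1)$.

\begin{Lemma}\label{L1}
Let $1<q<\infty$, $q\ne2$. There is $\alpha=\alpha(q)$ with $0<|\alpha|<1$,
positive for $q>2$, such that the following holds. For every finite set $V$
there are real functions $u_a$, $v_x$, where $a,x\subset V$, on a finite
probability space $W$ with
$$
\|u_a\|_{q'}=\|v_x\|_q=1,\qquad \|u_a\|_\infty\le2^{(q-1)|a|},\qquad
\|v_x\|_\infty\le2^{|x|},
$$
and
\be\label{2.1}
\bE\,u_av_x=\begin{cases}\alpha^{|x\setminus a|}&\text{if }a\subset x,\\
0&\text{otherwise.}\end{cases}
\ee
\end{Lemma}

\begin{proof}
Let $w$ be a function on a two-point probability space which takes the values
$1$ and $-2$ with probabilities $2^{q-1}/(1+2^{q-1})$ and $1/(1+2^{q-1})$. Put
$v:=w/\|w\|_q$ and $u:=|v|^{q-2}v$. Then $|v|\le2$, $|u|\le2^{q-1}$, and
$$
\|u\|_{q'}=\|v\|_q=\bE uv=1,\qquad \bE u=0,\qquad
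\alpha:=\bE v=\frac{2^{q-1}-2}{(1+2^{q-1})\|w\|_q}.
$$
Let $W$ be the product of copies of this space indexed by $V$, and set
$$
u_a(\omega):=\prod_{e\in a}u(\omega_e),\qquad
v_x(\omega):=\prod_{e\in x}v(\omega_e).
$$
The norms are multiplicative, and by independence
$\bE u_av_x=(\bE uv)^{|a\cap x|}(\bE u)^{|a\setminus x|}(\bE v)^{|x\setminus a|}$.
\end{proof}

{\bf A system of sets.} In view of \eqref{2.1}, we want $|x\setminus a|$ to be
small while each $x$ contains many of the sets $a$.

\begin{Lemma}\label{L2}
There is an absolute constant $c_0>0$ with the following property. Let
$\ell\ge2$ be an integer, $L:=2^\ell$, and $J:=[\log_2\ell]+1$. There are
families $Z$ and $\cX$ of subsets of a finite set $V$ such that

{\rm(i)} $1\le|Z|\le|\cX|\le2^{4JL}$;

{\rm(ii)} $|x|=|a|+J\le L$ for all $a\in Z$ and $x\in\cX$;

{\rm(iii)} for every $S\subset Z$ with $|S|\ge|Z|/2$ there is $x\in\cX$ such
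that the set $Z(x):=\{a\in Z:a\subset x\}$ is contained in $S$ and has at least
$c_0L$ elements.
\end{Lemma}

\begin{proof}
Write $\ell=\ell_1+\dots+\ell_J$, where $\ell_i=2^{i-1}$ for $i<J$ and
$1\le\ell_J\le2^{J-1}$. Put
$$
r_i:=2^{\ell_i},\qquad L_i:=r_ir_{i+1}\cdots r_J,\qquad n_i:=4^{L_i}.
$$
Then $L=L_1>\dots>L_J\ge2$. Since $L_i=2L\,2^{-2^{i-1}}$, we have
\be\label{2.2}
r_iL_i\le2L,\qquad i=1,\dots,J.
\ee
Let $V$ be a union of disjoint blocks arranged in $J$ groups. The $i$th group
consists of $r_i$ blocks with $n_i$ elements each. Let $\cX$ consist of the sets
having exactly one element in each block. They have
$r_1+\dots+r_J\le r_1\cdots r_J=L$ elements, and by \eqref{2.2}
$$
|\cX|=\prod_{i=1}^Jn_i^{r_i}\le2^{4JL}.
$$
Let $Z_0$ consist of the sets obtained from a member of $\cX$ by deleting one
element in each group, and put $\partial x:=\{a\in Z_0:a\subset x\}$. Then
$|\partial x|=L$, and each $a\in Z_0$ is contained in exactly
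$G:=n_1\cdots n_J\ge4^L$ members of $\cX$. Thus the number
$$
M:=|Z_0|=L|\cX|/G=\prod_{i=1}^Jr_in_i^{r_i-1}
$$
satisfies $64\le M\le|\cX|$.

Let $\cU$ be the family of those subsets of $Z_0$ which have at least $M/8$
elements and are unions of at most $16M/L$ sets $\partial x$. We claim that
\be\label{2.3}
|\cU|\ge2^{M/16}.
\ee
Let $S_0$ be a uniformly distributed random subset of $Z_0$. Mark each
$x\in\cX$ with probability $2^L/G$, all choices being independent. Call $x$
{\it active} if it is marked and $\partial x\subset S_0$. This event has
probability $1/G$, so the expected number of active sets is $M/L$. Two distinct
sets $x$, $x'$ are both active with probability
$G^{-2}2^{|\partial x\cap\partial x'|}$.

Fix $a\in Z_0$ and let $\nu_a$ be the number of active $x\supset a$. Then
$\bE\nu_a=1$. For $x,x'\supset a$, the number $|\partial x\cap\partial x'|$ is
the product of the $r_i$ over the groups in which $x$ and $x'$ coincide. It
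equals $1$ if there is no such group, and it is at most $L_i$ if the first such
group is the $i$th. The proportion of pairs $x,x'\supset a$ that coincide in the
$i$th group is $1/n_i$. Therefore,
$$
\bE\nu_a^2\le1+G^{-2}\sum_{x,x'\supset a}2^{|\partial x\cap\partial x'|}
\le1+2+\sum_{i=1}^J\frac{2^{L_i}}{n_i}\le4.
$$
By the Cauchy--Schwarz inequality, $\bP\{\nu_a>0\}\ge1/4$.

Let $U\subset S_0$ be the union of $\partial x$ over the active $x$. We have
$\bE|U|\ge M/4$ and $|U|\le M$, so $\bP\{|U|\ge M/8\}\ge1/8$. By Markov's
inequality, there are more than $16M/L$ active sets with probability at most
$1/16$. Hence $S_0$ contains a member of $\cU$ with probability at least $1/16$.
A fixed member of $\cU$ lies in $S_0$ with probability at most $2^{-M/8}$. It
follows that $|\cU|\ge2^{M/8-4}$, which gives \eqref{2.3}.

We now use the Sauer--Shelah lemma \cite{Sa}: if a family of subsets of an
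$M$-element set has more than $\sum_{j\le k}\binom Mj$ members, then there is a
set $Z$ with $|Z|>k$ all of whose subsets are intersections of $Z$ with members
of the family. Choose an absolute constant $c_1>0$ such that
$\sum_{j\le c_1M}\binom Mj<2^{M/16}$ for all $M\ge1$. By \eqref{2.3} we obtain
such a set $Z\subset Z_0$ for $\cU$, with $|Z|\ge c_1M$.

Every $S\subset Z$ is then a union of at most $16M/L$ sets
$Z\cap\partial x=Z(x)$. If $|S|\ge|Z|/2$, one of them has at least $c_1L/32$
elements.
\end{proof}

{\bf Reduction of dimension.} We place $K$ copies of the system in $\R^h$. Here
$\R^h$ carries the uniform probability measure on its coordinates, so that
$\langle u,v\rangle=h^{-1}\sum_{i=1}^hu(i)v(i)$, and the norms are normalized in
the same way.

\begin{Lemma}\label{L3}
Let $q>2$, let $Z$ and $\cX$ be as in Lemma \ref{L2}, and let $K,h\in\N$.
Suppose that
$$
\eta:=3\cdot2^{qL}\bigl(h^{-1}\log(2K|\cX|)\bigr)^{1/2}\le1.
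$$
Then there are vectors $u_{t,a},v_{t,x}\in\R^h$, where $1\le t\le K$, $a\in Z$,
$x\in\cX$, such that $\|u_{t,a}\|_{q'}\le2$, $\|v_{t,x}\|_q^q\le2$, and
\be\label{2.4}
\begin{aligned}
|\langle u_{t',a},v_{t,x}\rangle-\alpha^J|&\le\eta
&&\text{if }t'=t\text{ and }a\in Z(x),\\
|\langle u_{t',a},v_{t,x}\rangle|&\le\eta&&\text{otherwise.}
\end{aligned}
\ee
\end{Lemma}

\begin{proof}
Take the functions from Lemma \ref{L1}. Choose random points
$\omega^1,\dots,\omega^h$ of $W$ and uniform random signs $\epsilon_{t,i}$, all
independent. Put
$$
u_{t,a}(i):=\epsilon_{t,i}u_a(\omega^i),\qquad
v_{t,x}(i):=\epsilon_{t,i}v_x(\omega^i).
$$
Each of the quantities $\|u_{t,a}\|_{q'}^{q'}$, $\|v_{t,x}\|_q^q$, and
$\langle u_{t',a},v_{t,x}\rangle$ is an average of $h$ independent random
variables bounded in modulus by $2^{qL}$. The first two have mean $1$. By
\eqref{2.1} the third has mean $\alpha^J$ or $0$, according to the two cases of
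\eqref{2.4}. By Hoeffding's inequality, each quantity deviates from its mean by
more than $\eta$ with probability at most
$$
2\exp\bigl(-h\eta^24^{-qL}/2\bigr)=2(2K|\cX|)^{-9/2}.
$$
There are at most $3(K|\cX|)^2$ quantities, so with positive probability none of
them does.
\end{proof}

{\bf Proof of Theorem \ref{T1}.} Throughout the proof $N$ is large in terms of
$q$ and $\sigma$. Let $L=2^\ell$ be the largest power of two not exceeding
$\log N/\log\log N$, and apply Lemma \ref{L2}. Since $J\le\log_2\ell+1$, we have
\be\label{2.5}
|Z|\le|\cX|\le\sqrt N,\qquad
L\alpha^{qJ}\ge c(q)\frac{\log N}{(\log\log N)^{\gamma}},\qquad
\gamma:=1+q\log_2\frac1\alpha .
\ee
Put
$$
h:=\Bigl[\frac{N-1}2\Bigr],\quad \beta:=\frac{BN^{1/q}}{10},\quad
M_0:=\frac{c_0L\alpha^{qJ}\beta^q}{2^{q+2}D},\quad
K:=\Bigl[\frac{M_0}{2|Z|}\Bigr].
$$
By assumption, $N^{1/q}/10\le\beta\le N^{1/2-\sigma}$ and $D\le\log N$. So
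$M_0\ge2\sqrt N$, and therefore
\be\label{2.6}
M_0/4\le K|Z|\le M_0/2.
\ee
Also $K|\cX|\le N^q$ and $2^{qL}=N^{o(1)}$. Hence the number $\eta$ of Lemma
\ref{L3} is at most $N^{-1/2+\sigma}$, and
\be\label{2.7}
\beta\eta\le1,\qquad \eta\le10N^{-1/q}\le\alpha^J/2.
\ee
Take the vectors provided by that lemma.

Let $\Omega$ be the disjoint union of
$$
\Omega_1:=\{1,\dots,K\}\times Z\qquad\text{and}\qquad
\Omega_2:=\{1,\dots,N-1\}.
$$
The measure $\mu$ gives mass $1/2$ to each part and is uniform on each part. For
a function $f$ on $\Omega$ define $Pf\in\R^h$ by
$Pf(i):=(f(i)-f(h+i))/2$. Let $X_N$ consist of the real functions $f$ for which
there is $b\in\R$ with
$$
f(t,a)=b+\beta\langle u_{t,a},Pf\rangle,\qquad (t,a)\in\Omega_1.
$$
The number $b$ and the values on $\Omega_2$ are free, so $\dim X_N=N$.

We verify \eqref{NI}. Let $f\in X_N$ and $\|f\|_q=1$. Then
$\sum_{i\in\Omega_2}|f(i)|^q\le2(N-1)$, which gives $|f|^q\le B^qN$ on
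$\Omega_2$. It also gives $\|Pf\|_q^q\le(N-1)/h\le3$, and so
$|\langle u_{t,a},Pf\rangle|\le4$. Thus any two values of $f$ on $\Omega_1$
differ by at most $8\beta$. At least one of them has modulus at most $2^{1/q}$.
Consequently $|f|\le8\beta+2\le10\beta=BN^{1/q}$ on $\Omega_1$.

Suppose now that \eqref{I.2} holds with $m\le K|Z|/2$. For some $t$ the copy
$\{t\}\times Z$ contains at most $|Z|/2$ of the points $\xi^\nu$. By Lemma
\ref{L2}(iii) there is $x\in\cX$ such that the set $A:=\{t\}\times Z(x)$
contains none of these points and $|A|\ge c_0L$. Define $f,g\in X_N$ by taking
$b=0$ and
$$
f(i)=-f(h+i)=g(i)=g(h+i)=v_{t,x}(i),\qquad i=1,\dots,h.
$$
If one point of $\Omega_2$ is left over, both functions vanish there. Then
$Pf=v_{t,x}$ and $Pg=0$. In particular, $g=0$ on $\Omega_1$ and
$\|g\|_q^q\le2h/(N-1)\le1$. By \eqref{2.4} and \eqref{2.7},
$$
f\ge\beta\alpha^J/2\quad\text{on }A,\qquad
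|f|^q\le\chi_{\Omega_1}+|g|^q\quad\text{on }\Omega\setminus A.
$$
The characteristic function $\chi_{\Omega_1}$ belongs to $X_N$. Apply the left
inequality in \eqref{I.2} to $f$, and the right one to $\chi_{\Omega_1}$ and to
$g$. Since no $\xi^\nu$ lies in $A$, we get
$$
\|f\|_q^q\le\sum_{\nu=1}^m\lambda_\nu
\bigl(\chi_{\Omega_1}(\xi^\nu)+|g(\xi^\nu)|^q\bigr)\le2D.
$$
On the other hand, by \eqref{2.6},
$$
\|f\|_q^q\ge\frac{c_0L}{2K|Z|}\Bigl(\frac{\beta\alpha^J}2\Bigr)^q
=\frac{2DM_0}{K|Z|}\ge4D.
$$
This contradiction shows that $m(X_N,q,D)>K|Z|/2\ge M_0/8$. By \eqref{2.5},
Theorem \ref{T1} follows. \qed

\section{Discretization for the hyperbolic cross polynomials}\label{HC}

We begin with two lemmas on matrices. Let $T$ be a finite real matrix with rows
$z_y$, $y\in Y$, so that $Ta(y)=(a,z_y)$ in the standard inner product. Call
$y'$ a {\it neighbor} of $y$ if $y'=y$ or $(z_y,z_{y'})\ne0$. Let
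$\kappa,\Delta\ge2$.

{\bf Condition $(\kappa,\Delta)$.} For each $y\in Y$ we have $|z_y|_\infty\le1$
and $|z_y|_1\le\kappa$, and $y$ has at most $\Delta$ neighbors.

This condition implies $|z_y|_2^2\le\kappa$.

{\bf Sandwiching of level sets.} We use the Lov\'asz local lemma in the
following form (see \cite[Ch.~5]{AS}). Suppose that each of finitely many events
$E_w$ is determined by a subset $U_w$ of a family of independent random
variables. If there are numbers $p_w\in[0,1)$ such that
$$
\bP(E_w)\le p_w\prod_{w'\ne w:\ U_{w'}\cap U_w\ne\varnothing}(1-p_{w'})
$$
for all $w$, then with positive probability none of the events occurs.

\begin{Lemma}\label{L4}
Let $T$ satisfy Condition $(\kappa,\Delta)$ and let $\theta,\e\in(0,1)$. There
is a set $\xi\subset Y$ with the following property. For every vector $a$ there
is a set $U\subset Y$ such that
\be\label{3.1}
\{|Ta|>1+\e\}\subset U\subset\{|Ta|>1-\e\}
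\ee
and, for all $u\in\R$,
\be\label{3.2}
u\,|\xi\cap U|\le(e^u-1)\theta|U|+12\,\e^{-2}\kappa|a|_2^2\log\Delta.
\ee
\end{Lemma}

\begin{proof}
For $w\in\Z^Y$ put
$$
b_w:=\frac\e\kappa\sum_{y\in Y}w_yz_y,\qquad U_w:=\{|Tb_w|>1\}.
$$
Every point of $U_w$ has a neighbor in the support of $w$. Hence
$|U_w|\le\Delta|w|_1$. Join two points of $Y$ if they have a common neighbor,
and call $w\ne0$ a {\it cluster} if its support is connected in the resulting
graph.

A connected set with at most $h$ points, containing a given point, is the range
of a walk of $2h$ steps from that point, where staying in place is allowed. So
there are at most $\Delta^{4h}$ such sets. Each is the support of at most $4^h$
integer vectors with $|w|_1=h$. Thus, for a given $y$, the number of clusters
with $|w|_1=h$ and $y\in U_w$ is at most
$\Delta\cdot\Delta^{4h}4^h\le\Delta^{7h}$.

Include the points of $Y$ in $\xi$ independently with probability $\theta$. For
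a cluster $w$, let $E_w$ be the event that for some $u\in\R$
\be\label{3.3}
u\,|\xi\cap U_w|>(e^u-1)\theta|U_w|+12|w|_1\log\Delta.
\ee
We have $\bE\exp(u|\xi\cap U_w|)\le\exp((e^u-1)\theta|U_w|)$. So for a fixed $u$
the probability of \eqref{3.3} is at most $\Delta^{-12|w|_1}$. Consider the
least value of $|\xi\cap U_w|$, if any, for which \eqref{3.3} holds with some
$u>0$. The same $u$ then serves for all larger values. Thus a single $u$
accounts for all positive $u$, and likewise for all negative $u$. Therefore,
$$
\bP(E_w)\le2\Delta^{-12|w|_1}\le\Delta^{-11|w|_1}.
$$
Take $p_w:=\Delta^{-9|w|_1}$. The sum of $p_{w'}$ over the clusters $w'$ with
$U_{w'}\cap U_w\ne\varnothing$ is at most
$\Delta|w|_1\sum_{h\ge1}\Delta^{-2h}\le|w|_1$. Since $1-t\ge4^{-t}$ on
$[0,1/2]$, the product in the local lemma is at least
$4^{-|w|_1}\ge\Delta^{-2|w|_1}$. So the local lemma applies to every finite
family of clusters. As $Y$ has only finitely many subsets, some $\xi$ avoids all
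the events $E_w$. Fix this $\xi$.

Given $a$, start with $w=0$. As long as $|(a-b_w,z_y)|>\e$ for some $y$, add the
sign of $(a-b_w,z_y)$ to $w_y$. Each step decreases $|a-b_w|_2^2$ by at least
$2\e^2/\kappa-\e^2|z_y|_2^2/\kappa^2\ge\e^2/\kappa$. The process ends with a
vector $w$ such that
$$
|w|_1\le\e^{-2}\kappa|a|_2^2,\qquad |Ta-Tb_w|_\infty\le\e.
$$
Then $U:=U_w$ satisfies \eqref{3.1}. Split $w$ into clusters $w^1,\dots,w^k$
along the connected components of its support. A point of $Y$ has neighbors in
at most one component, so $U$ is the disjoint union of the sets $U_{w^j}$.
Adding the inequalities opposite to \eqref{3.3} for these clusters gives
\eqref{3.2}.
\end{proof}

{\bf From level sets to norms.} The next lemma integrates \eqref{3.2} over all
levels.

\begin{Lemma}\label{L5}
Let $0<\e<1/10$ and let $\xi$ be the set from Lemma \ref{L4}. For every $p>2$
and every vector $a$
\be\label{3.4}
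\Bigl|\sum_{y\in\xi}|Ta(y)|^p-\theta|Ta|_p^p\Bigr|
\le C(p)\,\e\,\theta|Ta|_p^p+C(p,\e)\,H\,|a|_p^p,
\ee
where $H$ may be chosen as follows.

{\rm(i)} One can always take $H=\kappa^{p-1}\log\Delta$.

{\rm(ii)} If $\theta|Tb|_{3p}^{3p}\le\Lambda\kappa^{3p/2-1}|b|_{3p}^{3p}$ for
all vectors $b$, then one can take
$$
H=\kappa^{p-1}\frac{\log\Delta}{\log\kappa}+\Lambda\kappa^{-1/2}.
$$
\end{Lemma}

\begin{proof}
For $t>0$ put
$$
F_\xi(a,t):=|\xi\cap\{|Ta|>t\}|,\qquad F_Y(a,t):=\theta\,|\{|Ta|>t\}|,
$$
and let $E(a,t):=C(\e)\kappa|a|_2^2\,t^{-2}\log\Delta$ with $C(\e)$ large
enough. Apply Lemma \ref{L4} to $(1+\e)a/t$. The resulting set lies between
$\{|Ta|>t\}$ and $\{|Ta|>(1-2\e)t\}$. Taking $u=\pm\e$ in \eqref{3.2}, we obtain
\be\label{3.5}
F(a,t)\le(1+\e)F'(a,(1-2\e)t)+E(a,t),
\ee
where $(F,F')$ is either of the pairs $(F_\xi,F_Y)$ and $(F_Y,F_\xi)$. Taking
$u=\frac12\log\kappa$ and using $e^u-1\le ue^u$, we obtain
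\be\label{3.6}
F_\xi(a,t)\le\kappa^{1/2}F_Y(a,t/2)+E(a,t)/\log\kappa.
\ee

Fix $\tau\ge\e/\kappa$. For each $t>0$ write $a=a^0_t+a'_t+a''_t$, where the
three vectors contain the coordinates of $a$ with modulus in
$$
[0,\e t/\kappa],\qquad(\e t/\kappa,\tau t],\qquad(\tau t,\infty),
$$
respectively. Then $|Ta_t^0|_\infty\le\e t$. By the triangle inequality and
\eqref{3.5},
\begin{align*}
F(a,t)&\le F(a''_t,(1-2\e)t)+F(a'_t,\e t),\\
F(a''_t,(1-2\e)t)&\le(1+\e)F'(a''_t,(1-4\e)t)+E(a''_t,t/2),\\
F'(a''_t,(1-4\e)t)&\le F'(a,(1-6\e)t)+F'(a'_t,\e t).
\end{align*}
Hence $F(a,t)\le(1+\e)F'(a,(1-6\e)t)+\Phi(t)$ for both pairs, where
$$
\Phi(t):=E(a''_t,t/2)+2F_\xi(a'_t,\e t)+2F_Y(a'_t,\e t).
$$
Integration against $pt^{p-1}dt$ shows that \eqref{3.4} follows from
\be\label{3.7}
\int_0^\infty\Phi(t)t^{p-1}dt\le C(p,\e)H|a|_p^p.
\ee
Integrating coordinate by coordinate, we find
\be\label{3.8}
\int_0^\infty|a''_t|_2^2\,t^{p-3}dt=\frac{\tau^{2-p}}{p-2}|a|_p^p,\qquad
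\int_0^\infty|a'_t|_2^2\,t^{p-3}dt\le\frac{(\kappa/\e)^{p-2}}{p-2}|a|_p^p,
\ee
\be\label{3.9}
\int_0^\infty|a'_t|_{3p}^{3p}\,t^{-2p-1}dt\le\frac{\tau^{2p}}{2p}|a|_p^p.
\ee

For (i) take $\tau=\e/\kappa$. Then $a'_t=0$, and \eqref{3.8} gives \eqref{3.7}.

For (ii) take $\tau=\kappa^{-3/4}$. By \eqref{3.6},
$$
\Phi(t)\le E(a''_t,t/2)+\frac{2E(a'_t,\e t)}{\log\kappa}
+4\kappa^{1/2}F_Y(a'_t,\e t/2).
$$
By Chebyshev's inequality and the assumption,
$$
F_Y(a'_t,\e t/2)\le(\e t/2)^{-3p}\Lambda\kappa^{3p/2-1}|a'_t|_{3p}^{3p}.
$$
By \eqref{3.8} and \eqref{3.9}, the three terms contribute to the integral in
\eqref{3.7} at most $C(p,\e)|a|_p^p$ times
$$
\kappa^{p-1-(p-2)/4}\log\Delta,\qquad
\kappa^{p-1}\frac{\log\Delta}{\log\kappa},\qquad \Lambda\kappa^{-1/2},
$$
respectively. Since $p>2$, the first number is at most $C(p)$ times the second.
\end{proof}

{\bf A localized system.} Let $\bs\in\Z^d_+$ and $s_1+\dots+s_d=n$. There are
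$\asymp n^{d-1}$ such $\bs$, and the sets
$$
\Pi(\bs):=\{\bk:[2^{s_j-1}]\le|k_j|<2^{s_j}\text{ for }j<d,\ |k_d|<2^{s_d}\}
$$
form a partition of $Q_n$. Fix an even function $\phi\in C^\infty(\R)$ which is
nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and vanishes outside
$(-2,2)$. Let $\phi_\bs(\bk)$ be the product over $j=1,\dots,d$ of the factors
$$
\begin{cases}
\phi(2^{-s_j}k_j)-\phi(2^{2-s_j}k_j)&\text{if }j<d\text{ and }s_j\ge1,\\
\phi(2^{-s_j}k_j)&\text{otherwise.}
\end{cases}
$$
Then $0\le\phi_\bs\le1$, and $\phi_\bs=1$ on $\Pi(\bs)$.

Divide $\T^d$ into $2^{n+3d}$ equal boxes with sides $2\pi2^{-s_j-3}$, which we
call {\it cells} of shape $\bs$. For a cell $R$ of shape $\bs$ with center
$\by$ define the real polynomial
$$
\psi_R(\bx):=2^{-n-3d}\sum_{\bk}\phi_\bs(\bk)e^{i(\bk,\bx-\by)}.
$$
Clearly $|\psi_R|\le1$. The Poisson summation formula gives, for every $M\ge2$,
\be\label{3.10}
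|\psi_R(\bx)|\le C(d,M)\prod_{j=1}^d(1+2^{s_j}|x_j-y_j|)^{-M},
\ee
where the distances are taken on $\T$. Also,
\be\label{3.11}
\psi_R(\bx)\ge c(d)>0,\qquad\bx\in R.
\ee
Indeed, $2^{n+3d}\psi_R$ is a product of $d$ cosine sums with nonnegative
coefficients. The coefficients of the $j$th sum add up to at least $2^{s_j-1}$,
and $|k_j(x_j-y_j)|\le\pi/4$ in every term when $\bx\in R$.

For a real vector $a=(a_R)$, indexed by the cells of all shapes, put
$\Psi a:=\sum_Ra_R\psi_R$. By \eqref{3.10} we can fix
$\kappa=C(d)n^{d-1}\ge2n$ so that $\sum_R|\psi_R(\bx)|\le\kappa$ for all $\bx$.

\begin{Lemma}\label{L6}
Let $2\le p<\infty$. For every vector $a$
\be\label{3.12}
\|\Psi a\|_p^p\le C(d,p)\kappa^{p/2-1}2^{-n}|a|_p^p.
\ee
Every real $f\in\Tr(Q_n)$ can be written as $f=\Psi a$ with
\be\label{3.13}
2^{-n}|a|_p^p\le C(d,p)\|f\|_p^p.
\ee
\end{Lemma}

\begin{proof}
For $\br\in\Z_+^{d-1}$ let $\delta_\br g$ be the part of the Fourier series of
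$g$ with $(k_1,\dots,k_{d-1})\in\rho(\br)$. The Littlewood--Paley theorem in the
first $d-1$ variables (see \cite{Tbook}) implies
\be\label{3.14}
c(d,p)\Bigl(\sum_\br\|\delta_\br g\|_p^p\Bigr)^{1/p}\le\|g\|_p
\le C(d,p)\Bigl(\sum_\br\|\delta_\br g\|_p^2\Bigr)^{1/2}.
\ee
Let $g_\bs$ be the part of the sum $\Psi a$ over the cells of shape $\bs$. By
\eqref{3.10}, the sum of $|\psi_R|$ over these cells is bounded by $C(d)$, and
$\|\psi_R\|_1\le C(d)2^{-n}$. H\"older's inequality gives
$\|g_\bs\|_p^p\le C2^{-n}\sum|a_R|^p$, with summation over the same cells.
Moreover, $\delta_\br g_\bs=0$ unless $|r_j-s_j|\le1$ for all $j<d$. So
\eqref{3.14} yields $\|\Psi a\|_p\le C(\sum_\bs\|g_\bs\|_p^2)^{1/2}$, and
\eqref{3.12} follows by H\"older's inequality in $\bs$.

Let $f_\bs$ be the part of $f$ with frequencies in $\Pi(\bs)$. It is real. For a
cell $R$ of shape $\bs$ let $a_R$ be the value of $f_\bs$ at the center of $R$.
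The centers form a uniform grid with $2^{s_j+3}$ points in the $j$th direction.
Discrete orthogonality on this grid gives $g_\bs=f_\bs$, and so $\Psi a=f$. The
classical Marcinkiewicz inequality, applied in each variable, gives
$2^{-n}|a|_p^p\le C\sum_\bs\|f_\bs\|_p^p$. The nonzero $f_\bs$ are exactly the
nonzero blocks $\delta_\br f$, so \eqref{3.14} gives \eqref{3.13}.
\end{proof}

{\bf Proof of Theorem \ref{T2}.} Below $C$ denotes constants depending only on
$d$ and $q$. For the upper bound it is enough to take $\e$ small and to prove
\eqref{I.1} with $C\e$ in place of $\e$. We may assume that $n$ is large in
terms of $d$, $q$, and $\e$, since for bounded $n$ a fine uniform grid suffices.
We may also assume that $f$ is real. Indeed,
$\mathrm{Re}(e^{i\varphi}f)\in\Tr(Q_n)$, and the complex case follows by
averaging over $\varphi$. We thin out a fine grid twice.

{\it Step 1.} Let $Y_0$ be the uniform grid with $4^n$ points in each direction.
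For a univariate trigonometric polynomial $g$ of degree less than $2^{n+1}$, the
mean of $|g|^p$ over $4^n$ equally spaced points differs from $\|g\|_p^p$ by at
most
$$
2\pi4^{-n}\|(|g|^p)'\|_1\le4\pi p\,2^{-n}\|g\|_p^p,
$$
by the H\"older and Bernstein inequalities. Applying this in each variable, we
see that for $p\in\{q,3q\}$ the mean of $|\Psi a|^p$ over $Y_0$ differs from
$\|\Psi a\|_p^p$ by at most $\e\|\Psi a\|_p^p$.

The matrix $(\psi_R(\bx))$ with rows indexed by $\bx\in Y_0$ satisfies Condition
$(\kappa,|Y_0|)$, and $\log|Y_0|\le C\kappa$. Put $m_1:=2^n\kappa^{3q+1}$ and
apply Lemma \ref{L5}(i) with $\theta=m_1/|Y_0|$. For large $n$ we obtain a set
$Y\subset Y_0$ such that, for $p\in\{q,3q\}$ and all $a$,
\be\label{3.15}
\Bigl|\frac1{m_1}\sum_{\bx\in Y}|\Psi a(\bx)|^p-\|\Psi a\|_p^p\Bigr|
\le C\e\|\Psi a\|_p^p+\e\,2^{-n}|a|_p^p.
\ee
Take a coordinate vector for $a$. Since $\|\psi_R\|_q^q\le C2^{-n}$, it follows
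from \eqref{3.11} that
\be\label{3.16}
|Y\cap R|\le C\kappa^{3q+1}\qquad\text{for every cell }R.
\ee

{\it Step 2.} Let $nR$ be the box with the same center as $R$ and with sides $n$
times as long. Write the matrix $(\psi_R(\bx))$ with rows indexed by $\bx\in Y$
as $T+T'$, where $T$ keeps the entries with $\bx\in nR$ and $T'$ keeps the rest.
Each row of $T$ has at most $Cn^d\kappa$ nonzero entries. By \eqref{3.16}, each
column has at most $Cn^d\kappa^{3q+1}$ of them. Thus $T$ satisfies Condition
$(\kappa,\Delta)$ with
\be\label{3.17}
\log\Delta\le C\log\kappa.
\ee
By \eqref{3.10} and \eqref{3.16}, the sum of the moduli of the entries in any
row or column of $T'$ is at most $C(d,q,M)\kappa^{3q+1}n^{1-M}$. This is at most
$1$ for a suitable $M=M(d,q)$ and large $n$. By the Schur test,
\be\label{3.18}
|T'a|_p\le|a|_p,\qquad1\le p\le\infty.
\ee

{\it Step 3.} Let $A=A(d,q,\e)\ge1$ be a constant to be chosen, and put
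$$
m_2:=A\,2^n\kappa^{q-1},\qquad\theta:=m_2/m_1.
$$
For large $n$ we have $\theta<1$. By \eqref{3.12}, \eqref{3.15}, and
\eqref{3.18} with $p=3q$, every vector $b$ satisfies
$$
\theta|Tb|_{3q}^{3q}\le C\theta m_12^{-n}\kappa^{3q/2-1}|b|_{3q}^{3q}.
$$
So Lemma \ref{L5}(ii) applies to $T$ with $p=q$ and $\Lambda=CA\kappa^{q-1}$.
Dividing \eqref{3.4} by $m_2$ and using \eqref{3.17}, we obtain a set
$\xi\subset Y$ such that for all $a$
\begin{multline}\label{3.19}
\Bigl|\frac1{m_2}\sum_{\bx\in\xi}|Ta(\bx)|^q-\frac1{m_1}|Ta|_q^q\Bigr|\\
\le\frac{C\e}{m_1}|Ta|_q^q
+C(d,q,\e)\bigl(A^{-1}+\kappa^{-1/2}\bigr)2^{-n}|a|_q^q.
\end{multline}
The constants here do not depend on $A$.

Let $f\in\Tr(Q_n)$ be real with $\|f\|_q=1$. By Lemma \ref{L6}, $f=\Psi a$ with
$2^{-n}|a|_q^q\le C$. By \eqref{3.18}, replacing $Ta$ by $f$ changes each of the
norms
$$
\Bigl(\frac1{m_2}\sum_{\bx\in\xi}|Ta(\bx)|^q\Bigr)^{1/q},\qquad
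\Bigl(\frac1{m_1}\sum_{\bx\in Y}|Ta(\bx)|^q\Bigr)^{1/q}
$$
by at most $m_2^{-1/q}|a|_q\le CA^{-1/q}$. Choose $A$, and then $n$, so large
that this number and the last term of \eqref{3.19} are at most $\e$. Then
\eqref{3.15} and \eqref{3.19} give
$$
\Bigl|\frac1{m_2}\sum_{\bx\in\xi}|f(\bx)|^q-1\Bigr|\le C\e.
$$
For $f=1$ this says that $m:=|\xi|$ satisfies $|m/m_2-1|\le C\e$. Hence $m_2$
may be replaced by $m$ in the last display, and $m\le2A\,2^n\kappa^{q-1}$. The
upper bound is proved.

For the lower bound we use the known estimate
$$
\|\mathcal D_n\|_q^q\le C\,2^{n(q-1)}n^{d-1},\qquad
\mathcal D_n(\bx):=\sum_{\bk\in Q_n}e^{i(\bk,\bx)}
$$
(see \cite[Ch.~4]{Tbook}). Suppose that \eqref{I.2} holds on $\Tr(Q_n)$. The
function $f=1$ gives $\sum_\nu\lambda_\nu\ge1$. The function
$f=\mathcal D_n(\cdot-\xi^\nu)$ gives
$\lambda_\nu|Q_n|^q\le D\|\mathcal D_n\|_q^q$. Therefore,
$$
m\ge D^{-1}|Q_n|^q\|\mathcal D_n\|_q^{-q}\ge c(d,q)D^{-1}2^nn^{(d-1)(q-1)}.
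$$
Theorem \ref{T2} is proved. \qed

\section{Discussion}\label{D}

The results for $q=2$ rest on the following consequence of
\cite[Corollary~1.5]{MSS}. Suppose that $|f|_\infty\le\delta|f|_2$ on a subspace
$X\subset\R^M$. Then the coordinates can be divided into $k$ parts so that, for
every $f\in X$, each part carries at most the fraction $(k^{-1/2}+\delta)^2$ of
$|f|_2^2$. Analogs for $q$th powers are proved in \cite{DK1} and \cite{DK2}
under assumptions that involve the Euclidean norm. Lemma \ref{L1} shows that the
analog stated in terms of the $\ell_q$ norm alone is false, however many parts
are allowed.

\begin{Theorem}\label{T3}
Let $1<q<\infty$, $q\ne2$, $\delta\in(0,1)$, and $k\in\N$. There are $M\in\N$
and a subspace $X\subset\R^M$, on which $|f|_\infty\le\delta|f|_q$, with the
following property. For every partition of $\{1,\dots,M\}$ into $k$ parts there
are a part $S$ and a nonzero $f\in X$ such that
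$$
\sum_{j\in S}|f(j)|^q\ge(1-\delta)|f|_q^q.
$$
\end{Theorem}

\begin{proof}
Choose $r\in\N$ with $(r+1)|\delta\alpha|^q\ge1/\delta$. By Ramsey's theorem
there is a finite set $V$ such that, for every coloring of its $r$-element
subsets in $k$ colors, some $(r+1)$-element set has all its $r$-element subsets
of one color. Apply Lemma \ref{L1} to $V$. Splitting each atom of $W$ into at
least $\delta^{-q}$ equal parts, we get a linear isometry $I$ of $L_q(W)$ into a
finite-dimensional space $\ell_q$ with $|Ig|_\infty\le\delta\|g\|_q$. Let $X$
consist of the vectors
$$
f_g:=\bigl((\delta\,\bE u_ag)_{a\subset V,\,|a|=r},\ Ig\bigr),\qquad
g\in L_q(W).
$$
By H\"older's inequality, $|f_g|_\infty\le\delta\|g\|_q\le\delta|f_g|_q$.

A partition of the coordinates colors the $r$-element subsets of $V$. Take an
$(r+1)$-element set $x$ whose $r$-element subsets all lie in one part $S$, and
let $g:=v_x$. By \eqref{2.1}, these $r+1$ coordinates contribute
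$(r+1)|\delta\alpha|^q\ge1/\delta$ to $|f_g|_q^q$. All the other coordinates
together contribute $1$.
\end{proof}

Two questions are left open. First, Theorems \ref{TDKM} and \ref{T1} differ by a
power of $\log\log N$, and we do not know the exact order. The main loss is the
factor $\alpha^{qJ}$ in \eqref{2.5}.

Second, the spaces in Theorem \ref{T1} are not translation invariant. For a
finite set $Q\subset\Z^d$ and $q>2$, let $H_q(Q)$ be the maximum of
$\|f\|_\infty/\|f\|_q$ over the nonzero $f\in\Tr(Q)$. The argument at the end of
Section \ref{HC} and Theorem \ref{TDKM} give
$$
\tfrac13H_q(Q)^q\le m(\Tr(Q),q,3)\le C(q)H_q(Q)^q\log(2|Q|).
$$
By Theorem \ref{T2}, the left side is the right order for the hyperbolic
crosses. We do not know whether it is the right order for every $Q$. Theorem
\ref{T1} shows that a proof would have to use more than the Nikol'skii
inequality.

\end{document}
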